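\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Lev}{\mathcal{L}}

\title[Diagonal Perturbations of Arbitrary Matrices]{Diagonal Perturbations of Arbitrary Matrices: Eigenvalue Gaps and Minami Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that independent noise on the diagonal alone separates the eigenvalues of every $n\times n$ complex matrix, however far from normal. If the noise is real with density at most $\rho$, then two eigenvalues lie within distance $s$ of each other with probability $O(\rho n^2s\log n)$, with an absolute implied constant. For matrices of polynomially bounded norm we obtain the optimal bound $O(\rho n^2s)$. Earlier polynomial gap bounds for arbitrary non-normal matrices required noise off the diagonal.

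We also treat complex, discrete and multiplicative noise, and we extend the Wegner and Minami estimates of all orders to arbitrary matrices, up to logarithmic factors.

The obstacle in the non-normal setting is that diagonal noise can leave the resolvent exponentially large, so that singular value estimates are of no help. We replace them with a deterministic inequality for rank one families of matrices, obtained from the Koebe quarter theorem.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Matrices whose randomness is confined to the diagonal have been studied since Anderson's work on disordered conductors in 1958 \cite{And}. A basic question about them is how close to one another their eigenvalues can be.

\begin{definition}\label{def:noise}
A \emph{diagonal noise} is a matrix $D=\diag(\xi_1,\ldots,\xi_n)$, where $n\geq2$ and $\xi_1,\ldots,\xi_n$ are independent complex random variables. Its \emph{concentration function} is
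\[
\Lev(r)=\max_{1\leq i\leq n}\ \sup_{w\in\C}\ \Prob\{|\xi_i-w|<r\}.
\]
We call $D$ a \emph{real noise of density at most $\rho$} if each $\xi_i$ is real and has a density bounded by $\rho$.
\end{definition}

If $M$ has eigenvalues $\lambda_1,\ldots,\lambda_n$, listed with algebraic multiplicity, we put
\[
\gap(\lambda_j)=\min_{k\neq j}|\lambda_j-\lambda_k|,\qquad \gap(M)=\min_j\gap(\lambda_j).
\]

Suppose first that $A$ is Hermitian and that $D$ is a real noise of density at most $\rho$. The number $N$ of eigenvalues of $A+D$ in an interval $I$ then satisfies
\begin{align}\label{eq:classical}
\E\big[N(N-1)\cdots(N-k+1)\big]\leq (C\rho n|I|)^k.
\end{align}
The case $k=1$ is due to Wegner \cite{Weg} and the case $k=2$ to Minami \cite{Min}. For the general form see \cite{BHS,CGK,GV}. If the spectrum is confined to an interval of length $T\geq s$, a union bound in Minami's estimate gives
\begin{align}\label{eq:hermgap}
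\Prob\{\gap(A+D)<s\}\leq C\rho^2Tn^2s.
\end{align}
Thus diagonal noise makes every eigenvalue gap of a Hermitian matrix at least inverse polynomial. The proofs of \eqref{eq:classical} use the positivity of the imaginary part of the resolvent, or the interlacing of eigenvalues under rank one perturbations.

In this paper $A$ is an arbitrary complex matrix, and neither tool is available. Diagonal noise on a non-normal background occurs in the Hatano--Nelson model \cite{HN}, whose eigenvalue spacings were analyzed in one dimension in \cite{GK}. It is also natural in numerical linear algebra, where one perturbs the input of an eigenvalue algorithm in order to separate its spectrum, and where a diagonal perturbation preserves banded, Hessenberg and sparse structure.

For arbitrary $A$, inverse polynomial gaps are known when all $n^2$ entries are perturbed. Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} treated complex Gaussian noise. Real noise was handled by the same authors \cite{BGKS2} and by Jain, Sah and Sawhney \cite{JSS}; see also \cite{EJ} for Wegner estimates in this setting. Shah, Srivastava and Zeng \cite{SSZ} obtained inverse polynomial gaps by perturbing $O(n^{1+\alpha})$ randomly placed entries, and inverse quasi-polynomial gaps by perturbing $O(n\log^2n)$ of them.

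These arguments pass through lower bounds on the small singular values of the shifted matrix. For diagonal noise such bounds are false. If $A$ is the nilpotent Jordan block and the $\xi_i$ are uniform on $[0,1/4]$, then the corner entry of $(A+D-z)^{-1}$ has modulus at least $2^n$ throughout the disc $|z|\leq1/4$. To our knowledge, it has remained open whether diagonal noise nevertheless produces inverse polynomial gaps for every $A$.

Our first result shows that it does, and determines the optimal bound.

\begin{theorem}\label{thm:sharp}
For each $B>0$ there is a constant $C_B$ with the following property. Let $A$ be any $n\times n$ complex matrix, let $D$ be a real noise of density at most $\rho$, and assume that $\rho\,\E\|A+D\|\leq n^B$. Then for all $s>0$:
\begin{align}\label{eq:sharp}
\Prob\{\gap(A+D)<s\}\leq C_B\,\rho n^2s.
\end{align}
\end{theorem}

We make three remarks on this statement. First, \eqref{eq:sharp} is optimal in $\rho$, $n$ and $s$ simultaneously. Indeed, if $A=0$ and the $\xi_i$ are uniform on $[0,1/\rho]$, the probability in question equals
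\[
1-\big(1-(n-1)\rho s\big)_+^n\geq1-e^{-\rho n(n-1)s}.
\]
Up to the constant, then, the zero matrix is the worst case. Second, the theorem improves on \eqref{eq:hermgap} even for Hermitian $A$, by the factor $\rho T$, which is large when the noise is weak. Third, by conditioning, $A$ may be any random matrix independent of $D$. No assumption on the distribution of its entries is needed beyond the norm bound.

Our next result drops the norm bound, and allows arbitrary distributions for the noise. Let $N_s(M)$ denote the number of indices $j$ with $\gap(\lambda_j)<s$, so that $\Prob\{\gap(M)<s\}\leq\E N_s(M)$.

\begin{theorem}\label{thm:general}
For every $n\times n$ complex matrix $A$, every diagonal noise $D$ and every $s>0$:
\begin{align}\label{eq:general}
\E N_s(A+D)\leq 8n^2\int_{1/(2n)}^1\Lev(4s/u)\,du.
\end{align}
\end{theorem}

Inserting the bounds $\Lev(r)\leq2\rho r$, $\Lev(r)\leq\pi\rho r^2$ and $\Lev(r)\leq(2r+1)/L$, respectively, gives three special cases.

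\begin{corollary}\label{cor:cases}
Let $A$ be any $n\times n$ complex matrix.
\begin{enumerate}
\item[(i)] If $D$ is a real noise of density at most $\rho$, then
\[
\E N_s(A+D)\leq64\rho n^2s\log(2n).
\]
\item[(ii)] If each $\xi_i$ has a density on $\C$ bounded by $\rho$, then
\[
\E N_s(A+D)\leq256\pi\rho n^3s^2.
\]
\item[(iii)] If each $\xi_i$ is uniform on $\{1,\ldots,L\}$, then $\gap(A+D)\geq1/\log(2n)$ with probability at least $1-72n^2/L$.
\end{enumerate}
\end{corollary}

Part (iii) is an analogue for eigenvalues of the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV}. After rescaling, it says that a diagonal perturbation of norm $\delta$, with $O(\log n)$ random bits per entry, gives gaps $\Omega(\delta/(n^2\log n))$ with probability at least $1/2$, whatever the size of $A$.

The power $n^3$ in part (ii) cannot be lowered. Let $A$ be four times the cyclic permutation matrix, and let the $\xi_i$ be uniform on the unit disc. The eigenvalues lie in the annulus $3\leq|z|\leq5$, on the curve $\frac1n\sum_i\log|z-\xi_i|=\log4$. In this annulus the function defining the curve has bounded gradient and radial derivative bounded below, so the curve has length $O(1)$. Hence $N_s\geq n/2$ for some $s=O(1/n)$.

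The same method applies to multiplicative noise, where the natural quantities are the relative gaps.

\begin{theorem}\label{thm:mult}
Let $A$ be any $n\times n$ complex matrix, and let $D$ be a diagonal noise with $0<|\xi_i|\leq1$ almost surely. Then the expected number of eigenvalues $\lambda_j$ of $DA$ with $\gap(\lambda_j)<s|\lambda_j|$ is at most the right hand side of \eqref{eq:general}.
\end{theorem}

The spectrum of a product is unchanged by cyclic permutations of the factors. A single random diagonal factor therefore separates the nonzero eigenvalues of any matrix product, with a bound independent of the number of factors. This is separation in the complex plane, and it says nothing about the moduli of the eigenvalues. For gaps between the singular values of long products under dense noise, see \cite{BDQ,Dro}.

We turn next to the local estimates \eqref{eq:classical}.

\begin{theorem}\label{thm:minami}
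Let $A$ be any $n\times n$ complex matrix, and let $D$ be a real noise of density at most $\rho$. Let $N$ be the number of eigenvalues of $A+D$ in a fixed disc of radius $r\leq1/(6\rho)$. Then for every $k\geq1$:
\begin{align}
\E\big[N(N-1)\cdots(N-k+1)\big]\leq\left(30\,\rho nr\log\frac1{\rho r}\right)^k.
\end{align}
\end{theorem}

This falls short of \eqref{eq:classical} by the logarithm, and we do not know whether the logarithm can be removed. The theorem applies in particular to the Hatano--Nelson model in every dimension and with any boundary conditions.

Theorems \ref{thm:sharp}, \ref{thm:general} and \ref{thm:mult} rest on a deterministic inequality, which is our main technical tool. It concerns a \emph{rank one family}, meaning a family $M(t)=M_0+tM_1$ of $n\times n$ matrices, indexed by $t\in\C$, in which $M_1$ has rank one. We call the family \emph{nondegenerate} if no complex number is an eigenvalue of $M(t)$ for all $t$. For a simple eigenvalue $\lambda$ of $M(t)$, we write $\dot\lambda$ for its derivative with respect to $t$.

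\begin{theorem}\label{thm:key}
Let $M(t)$ be a nondegenerate rank one family with $n\geq2$. There are complex numbers $\tau_1,\ldots,\tau_m$, not necessarily distinct and with $m\leq4(n-1)$, such that the following holds. Whenever $M(t)$ has simple spectrum, there is an injective map $\lambda\mapsto j(\lambda)$ from its eigenvalues to $\{1,\ldots,m\}$ with
\begin{align}\label{eq:key}
\gap(\lambda)\geq\frac14\,|\dot\lambda|\,|t-\tau_{j(\lambda)}|.
\end{align}
\end{theorem}

In words, an eigenvalue which is sensitive to $t$ is well separated from the others, unless $t$ is close to one of $O(n)$ exceptional values. Large sensitivity, which is the usual difficulty with non-normal matrices, only strengthens \eqref{eq:key}. What we need is a lower bound on sensitivity, and this comes for free: adding a constant to all the $\xi_i$ adds the same constant to each eigenvalue, so the derivatives $\partial\lambda/\partial\xi_i$ sum to one. The proof of Theorem \ref{thm:key} applies the Koebe quarter theorem to an inverse branch of a rational function. We learned this device from Smale's work on the critical values of polynomials \cite{Smale}.

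The notation is fixed in Section \ref{sec:notation}. We prove Theorem \ref{thm:key} in Section \ref{sec:rankone}, and deduce Theorems \ref{thm:general} and \ref{thm:mult} in Section \ref{sec:general}. Section \ref{sec:minami}, which does not depend on these two sections, contains the proof of Theorem \ref{thm:minami}. Section \ref{sec:sharp} combines both lines of argument to prove Theorem \ref{thm:sharp}.

\section{Notations}\label{sec:notation}

The symbol $O(X)$ stands for a quantity bounded in modulus by an absolute constant times $X$, and $O_B(X)$ allows the constant to depend on $B$. We write $\|M\|$ for the operator norm, $[n]$ for $\{1,\ldots,n\}$, and $x_+$ for $\max(x,0)$. The open disc with center $a$ and radius $r$ is $\mathbb{D}(a,r)$, and its closure is $\overline{\mathbb{D}}(a,r)$. By $\length$ we mean one-dimensional Hausdorff measure.

For a matrix $M$ we put $P(z)=\det(z-M)$. For $S\subset[n]$, we let $P_S$ be the characteristic polynomial of the matrix obtained by deleting the rows and columns indexed by $S$, with $P_{[n]}=1$. We abbreviate $Q_i=P_{\{i\}}$. Expanding the determinant along the diagonal gives
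\begin{align}\label{eq:expand}
P(z+h)=\sum_{S\subset[n]}h^{|S|}P_S(z),\qquad\text{and in particular}\qquad P'=\sum_{i=1}^nQ_i.
\end{align}

\section{Rank One Families}\label{sec:rankone}

\subsection{Preliminary Definitions and Lemmas}\label{sec:rankprelim}

We use the Koebe quarter theorem in the following form \cite[Theorem 2.3]{Duren}.

\begin{lemma}\label{lem:koebe}
If $g$ is holomorphic and injective on $\mathbb{D}(t,d)$, then its image contains $\mathbb{D}(g(t),d|g'(t)|/4)$.
\end{lemma}

Let $M(t)$ be a nondegenerate rank one family. Since $M_1$ has rank one,
\[
\det(z-M(t))=P_0(z)-tQ(z),
\]
where $P_0$ is monic of degree $n$ and $\deg Q\leq n-1$. Nondegeneracy says that $P_0$ and $Q$ have no common zero. Hence
\[
f=P_0/Q
\]
is a rational function of degree $n$ with $f(\infty)=\infty$, and the eigenvalues of $M(t)$ are the solutions of $f(z)=t$, with multiplicity. At a simple eigenvalue,
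\begin{align}\label{eq:speed}
\dot\lambda=1/f'(\lambda)\neq0.
\end{align}
We also have $f'=W/Q^2$, where $W=P_0'Q-P_0Q'$ is a nonzero polynomial of degree at most $2n-2$.

If $f(c)$ is finite, let $e_c$ be the order of vanishing of $f-f(c)$ at $c$, and call $c$ \emph{critical} if $e_c\geq2$. Such a point is a zero of $W$ of order $e_c-1$. Therefore
\begin{align}\label{eq:count}
\sum_{c\text{ critical}}e_c\leq2\sum_{c\text{ critical}}(e_c-1)\leq4(n-1).
\end{align}

Finally, for each $\tau\in\C$ we fix a disc $U_\tau$ centered at $\tau$, so small that $f^{-1}(U_\tau)$ is a disjoint union of open sets $\Omega_c\ni c$, indexed by $c\in f^{-1}(\tau)$, with $f:\Omega_c\to U_\tau$ proper of degree $e_c$.

\subsection{Proof of Theorem \ref{thm:key}}

Let $\tau_1,\ldots,\tau_m$ be the list in which each critical point $c$ contributes $e_c$ copies of $f(c)$. By \eqref{eq:count}, $m\leq4(n-1)$.

Fix $t$ such that $M(t)$ has simple spectrum, and let $\lambda$ be one of its eigenvalues. Let $g$ be the local inverse of $f$ with $g(t)=\lambda$, and let $\mathbb{D}(t,d)$ be the largest disc centered at $t$ to which $g$ extends holomorphically. We have $f(g(t'))=t'$ throughout this disc, so $g$ is injective. Moreover, $\lambda$ is the only eigenvalue of $M(t)$ in the image of $g$, since $f(g(t'))=t$ forces $t'=t$. Lemma \ref{lem:koebe} and \eqref{eq:speed} show that $d$ is finite and that
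\begin{align}\label{eq:koebegap}
\gap(\lambda)\geq d\,|\dot\lambda|/4.
\end{align}

We now assign a critical point to $\lambda$. For $\tau$ on the circle $|\tau-t|=d$, the set $U_\tau\cap\mathbb{D}(t,d)$ is connected, so $g$ maps it into a single $\Omega_c$. If $e_c=1$, the inverse of $f|_{\Omega_c}$ extends $g$ to $U_\tau$. Suppose this happens for every $\tau$ on the circle. Any nonempty intersection $U_\tau\cap U_{\tau'}$ is connected and meets $\mathbb{D}(t,d)$, so the extensions agree. They extend $g$ to a larger disc, contrary to the choice of $d$. Hence there is a critical point $c$ such that
\[
|t-f(c)|=d\qquad\text{and}\qquad g\big(U_{f(c)}\cap\mathbb{D}(t,d)\big)\subset\Omega_c.
\]
We assign one such $c$ to $\lambda$.

It remains to check that a given $c$ is assigned to at most $e_c$ eigenvalues. All of these eigenvalues have the same radius $d=|t-f(c)|$. If two of their branches agreed at a point of $\mathbb{D}(t,d)$, they would agree near it, because $f$ is locally injective at every point in the image of a branch. They would then agree at $t$, which is impossible. Evaluating the branches at one point of $U_{f(c)}\cap\mathbb{D}(t,d)$ thus produces distinct preimages of that point in $\Omega_c$, and there are at most $e_c$ of these.

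We can therefore choose $j(\lambda)$ injectively among the copies of $f(c)$, and \eqref{eq:koebegap} becomes \eqref{eq:key}. \qed

\section{Eigenvalue Gaps for General Noise}\label{sec:general}

\subsection{Reduction to Generic Matrices}\label{sec:generic}

Call a matrix \emph{generic} if it is invertible, has simple spectrum, and shares no eigenvalue with any of its principal submatrices of order $n-1$. The nongeneric matrices form the zero set of a polynomial in the entries. This polynomial is not identically zero, since the cyclic permutation matrix is generic. So the nongeneric matrices have Lebesgue measure zero.

By Fubini's theorem, for Lebesgue almost every $A$ the matrix $A+D$ is almost surely generic. The same is true of $DA$ when $D$ is almost surely invertible. Each of the quantities
\[
N_s(M),\qquad \mathbf{1}\{\gap(M)<s\},\qquad\#\{j:\gap(\lambda_j)<s|\lambda_j|\}
\]
is lower semicontinuous in $M$, since the eigenvalues are continuous and the inequalities are strict. Approximating $A$ and applying Fatou's lemma, we may assume in Theorems \ref{thm:sharp}, \ref{thm:general} and \ref{thm:mult} that the random matrix is almost surely generic. In Theorem \ref{thm:sharp}, the approximating matrices can be taken to satisfy the norm hypothesis with $2n^B$ in place of $n^B$.

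\subsection{Proof of Theorem \ref{thm:general}}

Let $M=A+D$, and write $\partial_i$ for $\partial/\partial\xi_i$. Since $\partial_iP=-Q_i$, each simple eigenvalue satisfies $\partial_i\lambda=Q_i(\lambda)/P'(\lambda)$. By \eqref{eq:expand},
\begin{align}\label{eq:sumrule}
\sum_{i=1}^n\partial_i\lambda=1.
\end{align}
It follows that $\sum_i\min(|\partial_i\lambda|,1)\geq1$, and hence that
\begin{align}\label{eq:layer}
\sum_{i=1}^n\int_{1/(2n)}^1\mathbf{1}\{|\partial_i\lambda|>u\}\,du\geq\sum_{i=1}^n\left(\min(|\partial_i\lambda|,1)-\frac1{2n}\right)\geq\frac12.
\end{align}

Fix $i$ and condition on the variables $\xi_k$ with $k\neq i$. As a function of $\xi_i$, the matrix $M$ is a rank one family. It is almost surely nondegenerate, because $P$ and $Q_i$ have no common zero when $M$ is generic. Let $\tau_1,\ldots,\tau_m$ be the numbers given by Theorem \ref{thm:key}; they do not depend on $\xi_i$.

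If $\gap(\lambda)<s$ and $|\partial_i\lambda|>u$, then \eqref{eq:key} gives $|\xi_i-\tau_{j(\lambda)}|<4s/u$. As the map $j$ is injective, integrating over $\xi_i$ and then over the other variables yields
\begin{align}\label{eq:onesite}
\E\,\#\{\lambda:\gap(\lambda)<s,\ |\partial_i\lambda|>u\}\leq4n\,\Lev(4s/u).
\end{align}
Summing \eqref{eq:layer} over the eigenvalues with $\gap(\lambda)<s$ and using \eqref{eq:onesite}, we find
\[
\frac12\,\E N_s(M)\leq4n^2\int_{1/(2n)}^1\Lev(4s/u)\,du,
\]
which is \eqref{eq:general}. \qed

\subsection{Proof of Theorem \ref{thm:mult}}

The matrix $M=DA$ is again a rank one family in each $\xi_i$. At $\xi_i=0$ its characteristic polynomial is $zQ_i(z)$, which has no zero in common with $P$ when $M$ is generic. So the family is almost surely nondegenerate.

A simple eigenvalue is locally a homogeneous function of degree one in $(\xi_1,\ldots,\xi_n)$. Euler's identity gives $\sum_i\xi_i\partial_i\lambda=\lambda$. Since $|\xi_i|\leq1$ and $\lambda\neq0$, the bound \eqref{eq:layer} holds with $|\partial_i\lambda|/|\lambda|$ in place of $|\partial_i\lambda|$. If $\gap(\lambda)<s|\lambda|$ and $|\partial_i\lambda|/|\lambda|>u$, then \eqref{eq:key} again gives $|\xi_i-\tau_{j(\lambda)}|<4s/u$. We conclude as in the proof of Theorem \ref{thm:general}. \qed

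\section{Minami Estimates}\label{sec:minami}

\subsection{Growth of the Characteristic Polynomial}

Although the resolvent of $A+D$ may be exponentially large, its principal minors $P_S/P$ have bounded fractional moments. This follows by iterating the one-site averaging bound familiar from the work of Aizenman and Molchanov \cite{AM}; see \cite{ETV} for a related use of averaged determinants. It gives the following control on the growth of $P$.

\begin{lemma}\label{lem:growth}
Let $M=A+D$, where $A$ is an arbitrary $n\times n$ matrix, $n\geq1$, and the $\xi_i$ are independent real variables with densities bounded by $\rho$. For $z\in\C$, $R>0$ and $0<\theta<1$:
\[
\E\sup_{|h|\leq R}\left|\frac{P(z+h)}{P(z)}\right|^\theta\leq\exp\left(\frac{n(2\rho R)^\theta}{1-\theta}\right).
\]
\end{lemma}

\begin{proof}
For every $w\in\C$ and every $i$,
\begin{align}\label{eq:frac}
\E|w-\xi_i|^{-\theta}\leq\rho\int_{-1/(2\rho)}^{1/(2\rho)}|t|^{-\theta}\,dt=\frac{(2\rho)^\theta}{1-\theta}=:\kappa.
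\end{align}
Each $P_S(z)$ is a nonzero polynomial in the variables $\xi_i$ with $i\notin S$, so it is almost surely nonzero.

Let $S=\{i_1,\ldots,i_k\}$ and $S_j=\{i_1,\ldots,i_j\}$. The polynomial $P_{S_{j-1}}(z)$ is affine in $\xi_{i_j}$ with slope $-P_{S_j}(z)$. Thus
\[
P_{S_{j-1}}(z)=(w_j-\xi_{i_j})P_{S_j}(z),
\]
where $w_j$ depends only on the variables indexed outside $S_j$. This gives
\[
\frac{P_S(z)}{P(z)}=\prod_{j=1}^k\frac1{w_j-\xi_{i_j}}.
\]
Integrate over $\xi_{i_1},\xi_{i_2},\ldots,\xi_{i_k}$ in this order. At each stage only one of the remaining factors involves the variable being integrated, so \eqref{eq:frac} gives $\E|P_S(z)/P(z)|^\theta\leq\kappa^{|S|}$.

By \eqref{eq:expand} and the subadditivity of $x\mapsto x^\theta$, the expectation in the lemma is at most $\sum_S(\kappa R^\theta)^{|S|}=(1+\kappa R^\theta)^n$.
\end{proof}

We pass from growth to zeros by a standard consequence of Jensen's formula. If a polynomial $F$ with $F(a)\neq0$ has $N$ zeros in $\overline{\mathbb{D}}(a,r)$, then for all $R\geq r$:
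\begin{align}\label{eq:jensen}
(R/r)^N\leq\sup_{|h|\leq R}|F(a+h)/F(a)|.
\end{align}

\subsection{Proof of Theorem \ref{thm:minami}}

Put $x=2\rho r\leq1/3$ and $\theta=1-1/\log(1/x)\in(0,1)$, and set
\[
\mu=\frac{nx^\theta}{1-\theta}=e\,nx\log(1/x).
\]
Applying \eqref{eq:jensen} and Lemma \ref{lem:growth} with $R=u^{1/\theta}r$, we get
\begin{align}\label{eq:generating}
\E u^N\leq e^{\mu u}\qquad\text{for all }u\geq1.
\end{align}
Write $(N)_k=N(N-1)\cdots(N-k+1)$.

If $k\geq2\mu$, take $u=k/\mu\geq2$. Then
\[
(N)_k\leq k!\,2^N\mathbf{1}\{N\geq k\}\leq k!\,(2/u)^ku^N,
\]
and \eqref{eq:generating} gives $\E(N)_k\leq k!\,(2e\mu/k)^k\leq(2e\mu)^k$.

If $k<2\mu$, take $a=k/(2\mu)<1$. By concavity and \eqref{eq:generating}, we have $\E2^{aN}\leq(\E2^N)^a\leq e^k$. Since $N^k\leq(k/(ea\log2))^k2^{aN}$, it follows that
\[
\E(N)_k\leq(2\mu/\log2)^k\leq(2e\mu)^k.
\]

Finally, $2e\mu\leq4e^2\rho nr\log(1/(\rho r))$, and $4e^2<30$. \qed

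\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Overview of the Argument}

We must remove the logarithm from Corollary \ref{cor:cases}(i). As $\xi_i$ runs over the real line, the eigenvalues trace out an algebraic curve. By \eqref{eq:sumrule}, it suffices to show that the part of this curve on which the moving eigenvalue has a neighbor within distance $s$ has length $O_B(ns)$. Lemma \ref{lem:growth} will show that, outside an event of negligible probability, the relevant polynomials behave at scale $s$ as if they had bounded degree. We can then cover that part of the curve by $O(n)$ squares of side $O_B(s)$, in each of which it has length $O_B(s)$.

\subsection{Preliminaries}

Replacing $M=A+D$ by $\rho M$, we may take $\rho=1$. By Section \ref{sec:generic}, we may assume that $M$ is almost surely generic and that $\E\|M\|\leq2n^B$.

Let $s_0\in(0,1)$ be a sufficiently small constant depending only on $B$. If $n^2s\geq s_0$, then \eqref{eq:sharp} holds with $C_B=1/s_0$. We may therefore assume
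\begin{align}\label{eq:small}
s\leq s_0,\qquad n\leq s^{-1/2}.
\end{align}
The smallness of $s$ will be used without further comment. We introduce two radii:
\[
R=s^{2/3},\qquad r=s^{5/6}.
\]

\begin{definition}
A polynomial $F$ is \emph{$K$-tame at $a$} if $F(a)\neq0$ and $|F|\leq s^{-K}|F(a)|$ on $\overline{\mathbb{D}}(a,R)$.
\end{definition}

We need a classical lemma of Landau; see \cite[Section 3.9, Lemma $\alpha$]{Tit}.

\begin{lemma}\label{lem:landau}
Let $F$ be holomorphic on $\overline{\mathbb{D}}(a,2r)$ and satisfy $|F|<e^H|F(a)|$ there, where $H>1$. Let $\zeta_1,\ldots,\zeta_m$ be the zeros of $F$ in $\overline{\mathbb{D}}(a,r)$, with multiplicity. Then on $\overline{\mathbb{D}}(a,r/2)$:
\[
\frac{F'(w)}{F(w)}-\sum_{j=1}^m\frac1{w-\zeta_j}=O(H/r).
\]
\end{lemma}

\begin{lemma}\label{lem:factor}
Let $1\leq K=O_B(1)$, and let $F$ be $K$-tame at $a$. Then $F$ has $m\leq6K$ zeros $\zeta_1,\ldots,\zeta_m$ in $\overline{\mathbb{D}}(a,r)$, and on $\mathbb{D}(a,r/2)$ we can write
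\[
F(w)=e^{h(w)}\prod_{j=1}^m(w-\zeta_j),
\]
with $h$ holomorphic and $|h'|\leq s^{-9/10}$.
\end{lemma}

\begin{proof}
Since $R/r=s^{-1/6}$, the bound on $m$ follows from \eqref{eq:jensen}. The quotient of $F$ by the product has no zeros in the disc, so it has a holomorphic logarithm $h$. Lemma \ref{lem:landau} gives $|h'|=O(Ks^{-5/6}\log(1/s))$, which is at most $s^{-9/10}$.
\end{proof}

For $i\in[n]$, the functions attached in Section \ref{sec:rankprelim} to the variable $\xi_i$ are
\[
f_i=\xi_i+P/Q_i,\qquad W_i=P'Q_i-PQ_i'=Q_i^2f_i'.
\]
None of $Q_i$, $f_i$ and $W_i$ depends on $\xi_i$. Fix
\[
K=4B+12,\qquad K_1=26K+1,\qquad K_2=18K_1.
\]
We define two subsets of the curve $f_i^{-1}(\R)$, which likewise do not depend on $\xi_i$.
\begin{itemize}
\item $\Gamma_i$ is the set of $a\in f_i^{-1}(\R)$ such that $Q_i$ and $W_i$ are both $K_1$-tame at $a$, and $f_i(a')=f_i(a)$ for some $a'$ with $0<|a'-a|<s$.
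\item $\Gamma_i'$ is the set of $a\in f_i^{-1}(\R)$ at distance less than $s^2$ from a zero of $Q_i$.
\end{itemize}

\subsection{The Length Estimate}

\begin{lemma}\label{lem:length}
If $M$ is generic, then $\length(\Gamma_i\cup\Gamma_i')=O_B(ns)$ for every $i$.
\end{lemma}

\begin{proof}
We drop the index $i$. The set $f^{-1}(\R)$ lies in a real algebraic curve of degree at most $2n$, so it meets almost every horizontal or vertical line in at most $2n$ points. Its length inside an axis-parallel square of side $2s^2$ is therefore at most $8ns^2$. Since $Q$ has fewer than $n$ zeros, \eqref{eq:small} gives
\[
\length(\Gamma')\leq8n^2s^2\leq8s.
\]

We turn to $\Gamma$. Let $Z$ be the zero set of $QW$, so that $|Z|\leq3n$. If $a\in\Gamma$, we apply Lemma \ref{lem:factor} to $W$ and to $Q$ at $a$. As $f'=W/Q^2$, this gives on $\mathbb{D}(a,r/2)$ a representation
\begin{align}\label{eq:fprime}
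f'(w)=e^{h(w)}\prod_{\zeta\in Z}(w-\zeta)^{m_\zeta},\qquad\sum_{\zeta\in Z}|m_\zeta|\leq K_2,\qquad|h'|\leq3s^{-9/10},
\end{align}
with integer exponents $m_\zeta$.

Put $\ell=(K_2+1)s$. We claim that $\dist(a,Z)\leq\ell$. If not, then $f$ is holomorphic on $\mathbb{D}(a,s)$, and there
\[
|f''/f'|\leq1/s+3s^{-9/10}<\pi/(2s).
\]
It follows that $\re(f'(w)/f'(a))>0$ on this disc. Integrating along a segment, we get $f(a')\neq f(a)$ for $0<|a'-a|<s$. This contradicts $a\in\Gamma$, and proves the claim.

Thus $\Gamma$ is covered by the closed axis-parallel squares of side $2\ell$ centered at the points of $Z$. Let $S$ be one of these squares which contains a point $a\in\Gamma$. Then $S\subset\mathbb{D}(a,r/2)$, so \eqref{eq:fprime} holds on $S$. It suffices to prove that
\begin{align}\label{eq:square}
\length(f^{-1}(\R)\cap S)=O_B(s).
\end{align}

Along a segment that avoids $\zeta$, the argument of $w-\zeta$ has total variation at most $\pi$. By \eqref{eq:fprime}, the total variation of $\arg f'$ along any horizontal or vertical segment in $S\setminus Z$ is at most
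\begin{align}\label{eq:variation}
\pi K_2+6\ell s^{-9/10}\leq\pi(K_2+1).
\end{align}

Away from $Z$, the set $f^{-1}(\R)$ is a smooth curve with tangent parallel to $1/f'$. Let $\gamma$ be its part in $S\setminus Z$ on which $|\im f'|\geq|\re f'|$. The unit tangent of $\gamma$ has vertical component at least $1/\sqrt2$ in modulus, so
\[
\length(\gamma)\leq\sqrt2\int\nu(y)\,dy,
\]
where $\nu(y)$ counts the points of $\gamma$ at height $y$.

Consider a horizontal line which avoids $Z$. The function $\im f$ vanishes at each point of $\gamma$ on this line. By Rolle's theorem, $f'$ is real at some point between any two of them. At the points of $\gamma$ themselves, $f'$ makes an angle of at least $\pi/4$ with the real axis. So $\arg f'$ varies by at least $\pi/4$ between any two such points, and \eqref{eq:variation} gives $\nu(y)\leq4K_2+5$. Hence $\length(\gamma)=O_B(s)$.

The part of the curve on which $|\re f'|\geq|\im f'|$ is treated in the same way with vertical lines, along which the derivative of $\im f$ is $\re f'$. This proves \eqref{eq:square}.
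\end{proof}

\subsection{Conclusion of the Proof}

We proceed in three steps. The first constructs a likely event on which $P$ and the $Q_i$ are tame at the points of a fine grid. The second transfers tameness to $W_i$, and the third integrates over the noise.

\textit{Step 1: The good event.} Let $\mathcal{N}$ be the set of points of the square lattice of mesh $s$ which have modulus at most $2s^{-B-2}$. Then $|\mathcal{N}|=O(s^{-2B-6})$. Let $\mathcal{T}$ be the event that $M$ is generic, that $\|M\|\leq s^{-B-2}$, and that
\begin{align}\label{eq:good}
\sup_{\overline{\mathbb{D}}(z,2R)}|F|\leq s^{-K}|F(z)|\qquad\text{for all }z\in\mathcal{N}\text{ and }F\in\{P,Q_1,\ldots,Q_n\}.
\end{align}

By Markov's inequality and \eqref{eq:small}, the norm bound fails with probability at most $2n^Bs^{B+2}\leq s$. Next, apply Lemma \ref{lem:growth} to $M$ and to its principal submatrices of order $n-1$, with $\theta=3/4$ and radius $2R$. The exponent in that lemma is at most $4n(4R)^{3/4}=4^{7/4}ns^{1/2}\leq12$. Each inequality in \eqref{eq:good} therefore fails with probability at most $e^{12}s^{3K/4}$. As $3K/4=3B+9$, the union bound gives
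\begin{align}\label{eq:bad}
\Prob(\mathcal{T}^c)=O(s).
\end{align}

\textit{Step 2: Locating the close eigenvalues.} Suppose that $\mathcal{T}$ holds and that $\lambda$ is an eigenvalue with $s^2\leq\gap(\lambda)<s$. We claim that
\begin{align}\label{eq:claim}
\lambda\in\Gamma_i\cup\Gamma_i'\qquad\text{for every }i\in[n].
\end{align}
We have $f_i(\lambda)=\xi_i\in\R$, and $f_i$ takes the same value at the eigenvalue nearest to $\lambda$. So we may assume that $\lambda$ is at distance at least $s^2$ from the zeros of $Q_i$, and we must show that $Q_i$ and $W_i$ are $K_1$-tame at $\lambda$.

Choose $z\in\mathcal{N}$ with $|z-\lambda|\leq s$, and factor $P$ at $z$ by Lemma \ref{lem:factor}. One of the zeros $\zeta_j$ is $\lambda$. The others are at most $6K$ in number and lie at distance at least $s^2$ from $\lambda$. Moreover $|h(\lambda)-h(z)|\leq1$, and $|P(z)|\leq|e^{h(z)}|$ because $r\leq1$. The same reasoning applies to $Q_i$, all of whose zeros are at distance at least $s^2$ from $\lambda$. We obtain
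\[
|P'(\lambda)|\geq e^{-1}s^{12K}|P(z)|,\qquad|Q_i(\lambda)|\geq e^{-1}s^{12K}|Q_i(z)|.
\]

The disc $\overline{\mathbb{D}}(\lambda,R)$ is contained in $\overline{\mathbb{D}}(z,3R/2)$. The second bound and \eqref{eq:good} thus show that $Q_i$ is $K_1$-tame at $\lambda$. On the same disc, \eqref{eq:good} and Cauchy's estimate give
\[
|W_i|\leq\frac4R\,s^{-2K}|P(z)Q_i(z)|\leq\frac{4e^2}R\,s^{-26K}|P'(\lambda)Q_i(\lambda)|\leq s^{-K_1}|W_i(\lambda)|,
\]
where we used $W_i(\lambda)=P'(\lambda)Q_i(\lambda)\neq0$. This proves \eqref{eq:claim}.

\textit{Step 3: Integration over the noise.} Define
\[
X_i=\sum_{\substack{a\in\Gamma_i\cup\Gamma_i'\\ f_i(a)=\xi_i}}\frac1{|f_i'(a)|}.
\]
On the event $\mathcal{T}\cap\{s^2\leq\gap(M)<s\}$ there is an eigenvalue $\lambda$ as in Step 2. By \eqref{eq:speed}, \eqref{eq:sumrule} and \eqref{eq:claim},
\[
1\leq\sum_{i=1}^n|\partial_i\lambda|=\sum_{i=1}^n\frac1{|f_i'(\lambda)|}\leq\sum_{i=1}^nX_i.
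\]

Now condition on all the variables other than $\xi_i$. This fixes $f_i$, $\Gamma_i$ and $\Gamma_i'$. Along $f_i^{-1}(\R)$, parametrized locally by $t=f_i(a)$, the element of arc length is $dt/|f_i'(a)|$. Since the density of $\xi_i$ is at most one, the conditional expectation of $X_i$ is at most
\[
\int_\R\ \sum_{\substack{a\in\Gamma_i\cup\Gamma_i'\\ f_i(a)=t}}\frac{dt}{|f_i'(a)|}=\length(\Gamma_i\cup\Gamma_i').
\]
Lemma \ref{lem:length} gives $\E X_i=O_B(ns)$, and therefore
\[
\Prob\big(\mathcal{T}\cap\{s^2\leq\gap(M)<s\}\big)=O_B(n^2s).
\]

Finally, Corollary \ref{cor:cases}(i) and \eqref{eq:small} give
\[
\Prob\{\gap(M)<s^2\}\leq64n^2s^2\log(2n)\leq64n^2s.
\]
Adding the last two bounds to \eqref{eq:bad}, we obtain $\Prob\{\gap(M)<s\}=O_B(n^2s)$. This completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
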